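\documentclass{article}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bD{\mathbb{D}}
\def\bG{\mathbb{G}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\HP{\mathcal{HP}}
\def\e{\varepsilon}
\def\id{{\rm id}}

\begin{document}

\title{The Stochastic Wave Equation with Multiplicative Fractional Noise:
existence from a one-step estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan proved that the wave equation with multiplicative Gaussian
noise, fractional in time with index $H>1/2$ and correlated in space by the
Riesz kernel of order $\alpha$, has a Skorohod solution whenever
$\alpha>d-2$. We give a short proof, valid in every dimension $d$. It rests
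on one inequality for the product of the wave kernel and a stationary
Hilbert-space-valued function. Iterating this inequality constructs the chaos
kernels, sums the series and verifies the equation, with no formula for the
kernels and no $n$-fold integral to estimate. It also gives the moment
bounds, the H\"older continuity and the Malliavin differentiability of the
solution, and the integral equation for its derivative, without the
restriction $d\leq 2$.
\end{abstract}

{\em MSC 2020 subject classification:} Primary 60H15; secondary 60H07

{\em Keywords and phrases:} hyperbolic Anderson model, fractional noise,
Skorohod integral, stationary fields

\section{Introduction}

This note is about the Cauchy problem
\begin{equation}
\label{wave}
\frac{\partial^2 u}{\partial t^2}=\Delta u+u\dot W \quad \mbox{on} \
(0,\infty)\times\bR^d, \qquad u(0,\cdot)=1, \qquad
\frac{\partial u}{\partial t}(0,\cdot)=0.
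\end{equation}
The noise $W$ is an isonormal Gaussian process over the Hilbert space $\HP$
obtained by completing the span of the indicators $1_{[0,t]\times A}$, with
$A\subset\bR^d$ bounded and Borel, for the inner product
$$\langle\varphi,\varphi'\rangle_{\HP}=\alpha_H\int_{(\bR_+\times\bR^d)^2}
\varphi(s,y)\varphi'(s',y')|s-s'|^{2H-2}f(y-y')\,ds\,dy\,ds'\,dy'.$$
Here $1/2<H<1$, $\alpha_H=H(2H-1)$, and $f(y)=c_{\alpha,d}|y|^{\alpha-d}$ is
the Riesz kernel of order $\alpha\in(0,d)$. We write
$\widehat\phi(\xi)=\int e^{-i\xi\cdot y}\phi(y)dy$ and normalize $f$ so that,
for complex Schwartz functions $\phi$,
\begin{equation}
\label{parseval}
\int_{\bR^{2d}}\phi(y)\overline{\phi(y')}f(y-y')\,dy\,dy'
=\int_{\bR^d}|\widehat\phi(\xi)|^2|\xi|^{-\alpha}d\xi.
\end{equation}
With $G$ the fundamental solution of the wave operator, (\ref{wave}) is read
as the Skorohod integral equation
$$u(t,x)=1+\int_0^t\int_{\bR^d}G(t-s,x-y)u(s,y)W(\delta s,\delta y).$$

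The main result of Balan \cite{balan12} (Proposition 3.4, together with
Theorem 2.8) is that, when $\alpha>d-2$, the chaos series
$\sum_n I_n(f_n)$ obtained by formal iteration converges in $L^2(\Omega)$
and solves this equation. We reprove it as Theorem \ref{main}. Sections
\ref{moments}--\ref{derivative} recover the properties of the solution
established in \cite{balan12}. Throughout, we assume that
$$\theta:=\frac{\alpha-d+2}{2}>0.$$

The proof in \cite{balan12} defines $f_n$ as a distribution, computes its
Fourier transform, and places it in $\HP^{\otimes n}$ by an integrability
criterion. The norm of its symmetrization is reduced to an integral over a
simplex by the embedding of $L^{1/H}$ into the fractional Hilbert space.
Further arguments verify the equation and treat the increments. Balan and
Song \cite{BS17} extended the theorem to general covariances under Dalang's
condition. They also pointed out that the product $Gu$ in \cite{balan12} is
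not well defined for $d\geq3$, and changed the definition of solution. The
quickest way we know to sum the series is to compare with the noise that is
white in time, as in inequality (2.13) of \cite{BNQZ22}, where $d\leq2$. That
comparison is short, but one must still construct the kernels and verify the
equation. For $d\leq3$, Chen, Deya, Song and Tindel \cite{CDST25} found the
sharp condition $\alpha>d-2H-1$ by taking Laplace transforms of the explicit
kernels.

These proofs all work with a formula for $f_n$. We regard $f_n(t,x)$ only as a
vector in a Hilbert space. For any Hilbert space $\cA$, any spatially
stationary function $Z$ with values in $\cA$, and any $\lambda>0$, we show
that
\begin{equation}
\label{intro-est}
\sup_{t\leq T}e^{-\lambda t}\|G(t-\cdot,x-*)Z\|_{\cA\otimes\HP}
\leq KT^{\theta}\lambda^{-H}\sup_{t\leq T}e^{-\lambda t}\|Z(t,x)\|_{\cA}.
\end{equation}
Since $f_{n+1}$ is the product of $G$ and $f_n$, each step gains a factor
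$\lambda^{-H}$, and the choice $\lambda=n/T$ gives $\|f_n\|\leq C^nn^{-Hn}$.
Applying $I_n$ costs at most $\sqrt{n!}\leq n^{n/2}$, so the series converges
because $H>1/2$. We prove (\ref{intro-est}) in a form that measures
increments (Proposition \ref{one-step}). In that form it also shows that the
products exist, that the sum solves the equation, and that it is H\"older
continuous.

Several ingredients are borrowed. Mollifying $G$ and using the spectral
measure of a stationary integrand is the method of Dalang \cite{dalang99} and
Conus and Dalang \cite{CD08} for noise that is white in time. Sanz-Sol\'e and
S\"u\ss{} \cite{SS13} extended it to Hilbert-space-valued integrands. The
bound on shifted integrals in Lemma \ref{space} is a variant of Lemma 3.1 of
\cite{balan12}. Discarding the symmetrization and recovering the lost
factorial from a Laplace parameter appears in \cite{CDST25} and, for
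time-independent noise, in \cite{WXZ26}. Exponentially weighted norms are
classical for Volterra equations, and recursive bounds on chaos kernels are
used for parabolic models, see for instance \cite{tindel26}. The use of
hypercontractivity follows \cite{balan12}. Our contribution is to combine
these ideas into one inequality that replaces the analysis of the kernels.

The argument has two limitations.

1. Our bound on the $n$-th term of the series is cruder than the intermediate
estimate in Proposition 3.3 of \cite{balan12}. None of the conclusions depends
on the finer rate.

2. We do not reach the larger range of $\alpha$ obtained in \cite{CDST25} for
$d\leq3$, because we make no use of the oscillation of $\widehat G$ in time.

\section{Preliminary Results}

All Hilbert spaces are real and separable. We write $L^2(\Omega)$ for the
square-integrable functionals of $W$, and $\|\cdot\|_p$ for the norm of
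$L^p(\Omega)$. We identify $L^2(\Omega;\HP)$ with $L^2(\Omega)\otimes\HP$. Let
$\HP_t$ be the closed span of the $1_{[0,s]\times A}$ with $s\leq t$, and let
$\cF_t$ be the completed $\sigma$-field generated by $W(\HP_t)$.

\subsection{The space $\cA\otimes\HP$}

Let $\cA$ be a Hilbert space. For bounded measurable $U,U':\bR^d\to\cA$ with
bounded support, put
$$[U,U']=\int_{\bR^{2d}}\langle U(y),U'(y')\rangle_{\cA}\,f(y-y')\,dy\,dy'.$$
Expanding in an orthonormal basis of $\cA$ shows that this form is
non-negative definite. Every bounded measurable $V:\bR_+\times\bR^d\to\cA$
with bounded support defines an element of $\cA\otimes\HP$, and
\begin{equation}
\label{inner}
\langle V,V'\rangle_{\cA\otimes\HP}=\alpha_H\int_{\bR_+^2}|s-s'|^{2H-2}
\,[V(s,\cdot),V'(s',\cdot)]\,ds\,ds'.
\end{equation}
For step functions this is the definition of the inner product. A general $V$
is the a.e.\ limit of uniformly bounded step functions supported in a fixed
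bounded set. These converge in $\cA\otimes\HP$ by dominated convergence, since
$|s|^{2H-2}f(y)$ is locally integrable. Two more facts pass from step
functions to the limit.
\begin{itemize}
\item[(P1)] If $B$ is a bounded linear map from $\cA$ to a Hilbert space, then
$(B\otimes\id)V$ is the function $(s,y)\mapsto BV(s,y)$.
\item[(P2)] If $V$ vanishes for $s>t$ and takes its values in a closed
subspace $\cA_0$, then $V\in\cA_0\otimes\HP_t$.
\end{itemize}

\subsection{The product of $G$ and a function}

The distribution $G(t,\cdot)$ is supported in $\{|y|\leq t\}$ and has Fourier
transform $\sin(t|\xi|)/|\xi|$. Fix an even probability density
$\psi\in C_0^\infty(\bR^d)$ supported in the unit ball, and let
$\psi_\e=\e^{-d}\psi(\cdot/\e)$. For $\e>0$, set
$$g^\e_{t,x}(s,y)=1_{\{s\leq t\}}\big(G(t-s,\cdot)*\psi_\e\big)(x-y).$$
This function is continuous and compactly supported on $\bR_+\times\bR^d$, and
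smooth in $y$. Its Fourier transform in $y$ is
\begin{equation}
\label{fourier-g}
\widehat g^{\,\e}_{t,x}(s,\xi)=\frac{1}{|\xi|}\;\widehat\psi(\e\xi)\;
e^{-ix\cdot\xi}\;\sin\big((t-s)_+|\xi|\big).
\end{equation}
For a locally bounded measurable $Z:\bR_+\times\bR^d\to\cA$, define
$$\bG_\e Z(t,x)=g^\e_{t,x}Z\in\cA\otimes\HP,\qquad
\bG_0Z(t,x)=\lim_{\e\downarrow0}\bG_\e Z(t,x),$$
whenever the limit exists in $\cA\otimes\HP$. This limit is what we mean by
$G(t-\cdot,x-*)Z$. For continuous $Z$ and $d\leq3$ it is the ordinary product
(Remark \ref{agree}).

\subsection{Malliavin Calculus}

Let $I_n$ be the multiple Wiener integral, $D$ the Malliavin derivative and
$\delta$ its adjoint. By convention $\HP^{\otimes0}=\bR$ and $I_0=\id$. We use
three facts from \cite{nualart06} (Section 1.1.2, Proposition 1.3.7 and
Theorem 1.4.1). Statements made there for white noise apply to $W$ through any
isometry of $\HP$ onto $L^2([0,1])$.
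\begin{itemize}
\item[(M1)] $I_n$ maps $\HP^{\otimes n}$ linearly onto the $n$-th Wiener chaos,
and $\|I_n(h)\|_2\leq\sqrt{n!}\,\|h\|$. If $h\in\HP_t^{\otimes n}$, then
$I_n(h)$ is $\cF_t$-measurable.
\item[(M2)] Every $v\in L^2(\Omega;\HP)$ has an expansion
$v=\sum_{n\geq0}(I_n\otimes\id)h_{n+1}$ with $h_{n+1}\in\HP^{\otimes(n+1)}$.
Given such an expansion, $v\in{\rm Dom}\,\delta$ if and only if
$\sum_{n\geq0}I_{n+1}(h_{n+1})$ converges in $L^2(\Omega)$, and then the sum is
$\delta(v)$.
\item[(M3)] If $F$ lies in the $n$-th chaos and $p\geq2$, then
$\|F\|_p\leq(p-1)^{n/2}\|F\|_2$.
\end{itemize}

\begin{definition}
\label{def-sol}
A {\bf solution} of (\ref{wave}) is a locally bounded measurable map
$u:\bR_+\times\bR^d\to L^2(\Omega)$ such that, for every $(t,x)$, the variable
$u(t,x)$ is $\cF_t$-measurable, the product $\bG_0u(t,x)$ exists and lies in
${\rm Dom}\,\delta$, and
$$u(t,x)=1+\delta\big(\bG_0u(t,x)\big).$$
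\end{definition}

\section{Existence of the Solution}

We begin with the space variable.

\begin{lemma}
\label{space}
Let $U:\bR^d\to\cA$ be continuous, with $\langle U(y),U(y')\rangle$ a function
of $y-y'$. Let $r>0$, and let $\phi\in C_0^\infty(\bR^d)$ satisfy
$|\widehat\phi(\xi)|\leq\min(r,2/|\xi|)$ for all $\xi$. Then
$$[\phi U,\phi U]\leq c\,r^{2\theta}\|U(0)\|^2,$$
where $c$ depends only on $\alpha$ and $d$.
\end{lemma}

\noindent{\bf Proof:} By Bochner's theorem,
$\langle U(y),U(y')\rangle=\int e^{-i\eta\cdot(y-y')}\nu(d\eta)$ for a measure
$\nu$ of mass $\|U(0)\|^2$. Put $m(\xi)=\min(r^2,4/|\xi|^2)$. Fubini's theorem
and (\ref{parseval}), applied to $e^{-i\eta\cdot y}\phi(y)$, give
$$[\phi U,\phi U]\leq\int_{\bR^d}\nu(d\eta)\int_{\bR^d}
m(\xi+\eta)|\xi|^{-\alpha}d\xi.$$
Both $m(\xi)$ and $|\xi|^{-\alpha}$ are non-increasing in $|\xi|$. Considering
which of $|\xi|$ and $|\xi+\eta|$ is smaller, we get
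$$m(\xi+\eta)|\xi|^{-\alpha}\leq
m(\xi)|\xi|^{-\alpha}+m(\xi+\eta)|\xi+\eta|^{-\alpha}.$$
Hence the inner integral is at most
$$2\int_{\bR^d}m(\xi)|\xi|^{-\alpha}d\xi
=2r^{2\theta}\int_{\bR^d}\min(1,4/|\xi|^2)|\xi|^{-\alpha}d\xi.$$
The last integral is finite because $d-2<\alpha<d$. $\Box$

\vspace{3mm}

Call $Z:\bR_+\times\bR^d\to\cA$ a {\em stationary field} if it is continuous
and $\langle Z(s,y+z),Z(s',y'+z)\rangle$ does not depend on $z$. Fix an
arbitrary $T>0$. For $\lambda>0$, put
$$N_\lambda(Z)=\sup_{s\leq T}e^{-\lambda s}\|Z(s,0)\|.$$

\begin{proposition}
\label{one-step}
If $Z$ is a stationary field with values in $\cA$, then $\bG_0Z$ exists and is
a stationary field with values in $\cA\otimes\HP$. For all $\e,\e'\geq0$,
$0\leq t'\leq t\leq T$, $x,x'\in\bR^d$ and $\lambda>0$,
\begin{equation}
\label{key}
\|\bG_\e Z(t,x)-\bG_{\e'}Z(t',x')\|\leq
K\rho^\theta\lambda^{-H}e^{\lambda t}N_\lambda(Z),
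\end{equation}
where $\rho=|\e-\e'|+|t-t'|+|x-x'|$ and $K$ depends only on $\alpha,d,H$.
\end{proposition}

\noindent{\bf Proof:} Suppose first that $\e,\e'>0$, and let
$g=g^\e_{t,x}-g^{\e'}_{t',x'}$. Each of the last three factors in
(\ref{fourier-g}) has modulus at most $1$ and is $|\xi|$-Lipschitz in its own
parameter $\e$, $x$ or $t$. Therefore
$$|\widehat g(s,\xi)|\leq\min(\rho,2/|\xi|).$$
Also $g(s,\cdot)=0$ for $s>t$. By (\ref{inner}), the Cauchy--Schwarz inequality
for $[\cdot,\cdot]$ and Lemma \ref{space},
$$\|gZ\|^2\leq c\rho^{2\theta}N_\lambda(Z)^2\,\alpha_H\int_0^t\int_0^t
|s-s'|^{2H-2}e^{\lambda(s+s')}ds\,ds'.$$
The substitution $a=\lambda(t-s)$, $b=\lambda(t-s')$ bounds the double
integral by
$$\lambda^{-2H}e^{2\lambda t}\int_0^\infty\int_0^\infty
|a-b|^{2H-2}e^{-a-b}da\,db,$$
and this integral is finite. This proves (\ref{key}) for $\e,\e'>0$.

It follows that $\bG_\e Z(t,x)$ is Cauchy as $\e\downarrow0$. Thus $\bG_0Z$
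exists, (\ref{key}) extends to $\e,\e'\geq0$, and $\bG_0Z$ is continuous.
Finally, translating $y$ and $y'$ by $z$ in (\ref{inner}) shows that
$\langle\bG_\e Z(t,x+z),\bG_\e Z(t',x'+z)\rangle$ does not depend on $z$. This
property passes to the limit. $\Box$

\vspace{3mm}

We can now define stationary fields $f_n$ with values in $\HP^{\otimes n}$ by
$$f_0=1,\qquad f_{n+1}=\bG_0f_n.$$

\begin{theorem}
\label{main}
Let $d\geq1$, $1/2<H<1$, and let $f$ be the Riesz kernel of order
$\alpha>d-2$. Then the series
\begin{equation}
\label{series}
u(t,x)=\sum_{n\geq0}I_n\big(f_n(t,x)\big)
\end{equation}
converges in $L^2(\Omega)$, uniformly on $[0,T]\times\bR^d$ for every $T>0$,
and $u$ is the unique solution of (\ref{wave}).
\end{theorem}

\noindent{\bf Proof:} {\em Step 1: convergence.} Since $\bG_0Z(0,x)=0$, taking
$\e=\e'=t'=0$ and $x'=x$ in (\ref{key}) gives
$N_\lambda(\bG_0Z)\leq KT^\theta\lambda^{-H}N_\lambda(Z)$, which is
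(\ref{intro-est}). Hence, for every $\lambda>0$ and $n\geq1$,
$$N_\lambda(f_{n-1})\leq(KT^\theta\lambda^{-H})^{n-1}.$$
Insert this in (\ref{key}), choose $\lambda=n/T$, and use $n!\leq n^n$. For
$t,t'\leq T$ we obtain
\begin{equation}
\label{master}
\sqrt{n!}\,\|\bG_\e f_{n-1}(t,x)-\bG_{\e'}f_{n-1}(t',x')\|\leq
(\rho/T)^\theta a_n,
\end{equation}
where
$$a_n=\big(eKT^{\theta+H}n^{1/2-H}\big)^n.$$
In particular,
\begin{equation}
\label{size}
\sqrt{n!}\,\|f_n(t,x)\|\leq a_n .
\end{equation}
As $H>1/2$, we have $a_n^{1/n}\to0$. By (M1), the series (\ref{series})
converges uniformly on $[0,T]\times\bR^d$, so $u$ is continuous. Induction with
(P2) gives $f_n(t,x)\in\HP_t^{\otimes n}$, so $u(t,x)$ is $\cF_t$-measurable.

{\em Step 2: the equation.} Fix $(t,x)$ with $t\leq T$. By (\ref{size}), the
series
$$v=\sum_{n\geq0}(I_n\otimes\id)f_{n+1}(t,x)$$
converges in $L^2(\Omega;\HP)$. For $\e>0$, the uniform convergence of
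(\ref{series}), together with (\ref{inner}) and (P1), gives
$$\bG_\e u(t,x)=\sum_{n\geq0}(I_n\otimes\id)\bG_\e f_n(t,x).$$
By (\ref{master}) with $\e'=0$,
$$\|\bG_\e u(t,x)-v\|\leq(\e/T)^\theta\sum_{n\geq1}a_n\longrightarrow0
\qquad(\e\downarrow0).$$
Thus $\bG_0u(t,x)=v$. By (M2), $v\in{\rm Dom}\,\delta$ and
$\delta(v)=u(t,x)-1$.

{\em Step 3: uniqueness.} Let $w$ be any solution, and let $\Pi_n$ be the
projection on the $n$-th chaos. By (P1),
$(\Pi_n\otimes\id)\bG_0w=\bG_0(\Pi_nw)$. So (M2) gives $\Pi_0w=1$ and
$\Pi_{n+1}w=\delta(\bG_0(\Pi_nw))$. These relations determine $w$. $\Box$

\vspace{3mm}

The next remark is not used in the proof. It checks that our products and
kernels are those of \cite{balan12}.

\begin{remark}
\label{agree}
{\rm The space-time Fourier transform maps $\HP$ isometrically, up to a
constant, into $L^2(|\tau|^{1-2H}|\xi|^{-\alpha}d\tau d\xi)$. The reciprocal of
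this weight has polynomial growth. Hence $\HP$ and its tensor powers embed
continuously into the tempered distributions, and a limit in these spaces, or
in $\cA\otimes\HP$, can be identified with test functions.

(a) Let $d\leq3$, so that $G(t,\cdot)$ is a positive measure of mass $t$. If
$Z$ is continuous and $\chi\in C_0^\infty(\bR^{1+d})$, then
$\psi_\e*(\chi Z)\to\chi Z$ uniformly, and so
$$(\bG_\e Z(t,x),\chi)\longrightarrow
\int_0^t\big(G(t-s,\cdot)*(\chi Z)(s,\cdot)\big)(x)\,ds.$$
Therefore $\bG_0Z(t,x)$, when it exists, is the ordinary product.

(b) In any dimension, the $n$-th kernel of \cite{balan12,BS17} is the
distribution whose Fourier transform in the space variables is
$$F_n(t,x)=1_{\{0<t_1<\ldots<t_n<t\}}\,e^{-ix\cdot\eta_n}\prod_{j=1}^n
\frac{\sin((t_{j+1}-t_j)|\eta_j|)}{|\eta_j|},$$
where $\eta_j=\xi_1+\ldots+\xi_j$ and $t_{n+1}=t$. Suppose that $f_n$ has this
transform, as it does for $n=0$. Since $F_n(s,y)=e^{-iy\cdot\eta_n}F_n(s,0)$,
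Fubini's theorem and (\ref{fourier-g}) show that $\bG_\e f_n(t,x)$ has
transform $\widehat\psi(\e\eta_{n+1})F_{n+1}(t,x)$. This converges boundedly to
$F_{n+1}(t,x)$. By induction, (\ref{series}) is exactly the series of
\cite{balan12,BS17}. In particular it does not depend on $\psi$.}
\end{remark}

\begin{remark}
{\rm The brevity of the proof does not come from the special covariance. As in
\cite{BS17}, replace $\alpha_H|s|^{2H-2}$ and $f$ by non-negative, non-negative
definite, locally integrable kernels $\gamma$ and $f$. Assume that the spectral
measure $\mu$ of $f$ is non-zero and satisfies Dalang's condition
$\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. Only two scalar integrals change.

In Lemma \ref{space}, $m(\xi)\leq8/(4r^{-2}+|\xi|^2)$. This bound is a mixture
of Gaussians $e^{-a|\xi|^2}$. By (\ref{parseval}) for $\mu$ and $f\geq0$,
translating a Gaussian cannot increase its $\mu$-integral. So $cr^{2\theta}$
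may be replaced by $\omega(r)=8\int(4r^{-2}+|\xi|^2)^{-1}\mu(d\xi)$, which
decreases to $0$ as $r\downarrow0$. In Proposition \ref{one-step}, the time
integral is at most $e^{2\lambda t}\kappa(\lambda)/\lambda$, where
$\kappa(\lambda)=\int_0^T\gamma(s)e^{-\lambda s}ds\to0$ as $\lambda\to\infty$.
Then (\ref{master}) holds with $(\omega(\rho)/\omega(T))^{1/2}$ in place of
$(\rho/T)^\theta$, and with
$$a_n=\big(e^2\,T\,\omega(T)\,\kappa(n/T)\big)^{n/2}.$$
Again $a_n^{1/n}\to0$, and the rest of the proof of Theorem \ref{main} is
unchanged.}
\end{remark}

\section{Moments of the Solution}
\label{moments}

From now on $u$ is the solution given by Theorem \ref{main}. For $p\geq2$, put
$$S_p=\sum_{n\geq1}(p-1)^{n/2}a_n.$$
This sum is finite since $a_n^{1/n}\to0$. It depends only on $\alpha,d,H,p,T$.

\begin{theorem}
For every $p\geq2$, the solution is $L^p(\Omega)$-continuous, and
$\|u(t,x)\|_p\leq1+S_p$ on $[0,T]\times\bR^d$.
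\end{theorem}

\noindent{\bf Proof:} By (M1), (M3) and (\ref{size}), the $n$-th term of
(\ref{series}), for $n\geq1$, is continuous in $L^p(\Omega)$ and has norm at
most $(p-1)^{n/2}a_n$. $\Box$

\section{H\"older Continuity}

Theorem 5.1 of \cite{balan12} bounds the moments of the increments with any
exponent below $\theta$. Estimate (\ref{master}) gives the exponent $\theta$
itself.

\begin{theorem}
For $p\geq2$, $t,t'\in[0,T]$ and $x,x'\in\bR^d$,
$$\|u(t,x)-u(t',x')\|_p\leq S_pT^{-\theta}\big(|t-t'|+|x-x'|\big)^\theta.$$
Consequently, $u$ has a modification which, on compact sets, is jointly
H\"older continuous of every order less than $\theta=(\alpha-d+2)/2$.
\end{theorem}

\noindent{\bf Proof:} Take $\e=\e'=0$ in (\ref{master}), apply (M1) and (M3),
and sum over $n$. The last assertion is Kolmogorov's criterion, with $p$
arbitrarily large. $\Box$

\section{Malliavin differentiability of the solution}
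\label{derivative}

If $F$ lies in the $n$-th chaos, then $D^kF=0$ for $k>n$. For $k\leq n$, the
coordinates of $D^kF$ lie in the $(n-k)$-th chaos, and
$E\|D^kF\|^2=\frac{n!}{(n-k)!}EF^2$ (see Section 1.2 of \cite{nualart06}).

\begin{proposition}
\label{smooth}
For all $k\geq1$ and $p>1$, we have $u(t,x)\in\bD^{k,p}$. The series
(\ref{series}) converges in $\bD^{k,p}$, uniformly on $[0,T]\times\bR^d$.
\end{proposition}

\noindent{\bf Proof:} We may assume that $p\geq2$. Let $F$ lie in the $n$-th
chaos. Apply Minkowski's inequality in $L^{p/2}(\Omega)$ to the sum of the
squared coordinates of $D^kF$, and (M3) to each coordinate. This gives
$$\big(E\|D^kF\|^p\big)^{1/p}\leq(p-1)^{n/2}n^{k/2}\|F\|_2.$$
Since the polynomial random variables of the $n$-th chaos are dense in it, this
also shows that $F\in\bD^{k,p}$. The result follows from (\ref{size}), because
$\sum_n(p-1)^{n/2}n^{k/2}a_n<\infty$. $\Box$

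\vspace{3mm}

As in \cite{balan12}, let $\delta^*$ be the adjoint of $D$ acting on
$\HP$-valued random variables. It is a closed operator from
$L^2(\Omega;\HP)\otimes\HP$ to $L^2(\Omega;\HP)$, and we let it integrate the
last factor. We need the commutation rule of Propositions 1.3.2 and 1.3.8 of
\cite{nualart06} only on a single chaos. If $v=(I_n\otimes\id)h$ with
$h\in\HP^{\otimes(n+1)}$, then $(D\otimes\id)v\in{\rm Dom}\,\delta^*$ and
\begin{equation}
\label{commute}
D\delta(v)=v+\delta^*\big((D\otimes\id)v\big).
\end{equation}

\begin{theorem}
In every dimension $d$, and for every $(t,x)$, the product $\bG_0(Du)(t,x)$
exists and lies in ${\rm Dom}\,\delta^*$. Moreover, in $L^2(\Omega;\HP)$,
$$Du(t,x)=\bG_0u(t,x)+\delta^*\big(\bG_0(Du)(t,x)\big).$$
\end{theorem}

\noindent{\bf Proof:} Let $v_n=(I_n\otimes\id)f_{n+1}(t,x)$. The operator
$DI_n$ has norm at most $\sqrt{n\cdot n!}\leq\sqrt{(n+1)!}$. By Proposition
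\ref{smooth}, $Du=\sum_nDI_n(f_n)$ uniformly on $[0,T]\times\bR^d$. So the
limit in Step 2 of the proof of Theorem \ref{main} can be taken with $DI_n$ in
place of $I_n$, which gives
$$\bG_0(Du)(t,x)=\sum_{n\geq0}(D\otimes\id)v_n.$$
By (\ref{commute}) and (M2),
$$\delta^*\big((D\otimes\id)v_n\big)=DI_{n+1}\big(f_{n+1}(t,x)\big)-v_n.$$
The right-hand sides sum to $Du(t,x)-\bG_0u(t,x)$ in $L^2(\Omega;\HP)$. The
conclusion follows because $\delta^*$ is closed. $\Box$

\vspace{3mm}

For $d\leq2$ both products are pointwise products, by Remark \ref{agree}(a),
and this is Theorem 6.7 of \cite{balan12}.

\begin{thebibliography}{99}

\bibitem{balan12} Balan, R. M. (2012). The stochastic wave equation with
multiplicative fractional noise: a Malliavin calculus approach.
{\em Potential Anal.} {\bf 36}, 1--34. Statement numbers refer to the preprint
of May 2010.

\bibitem{BNQZ22} Balan, R. M., Nualart, D., Quer-Sardanyons, L. and Zheng, G.
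(2022). The hyperbolic Anderson model: moment estimates of the Malliavin
derivatives and applications. {\em Stoch. Partial Differ. Equ. Anal. Comput.}
{\bf 10}. arXiv:2101.10957.

\bibitem{BS17} Balan, R. M. and Song, J. (2017). Hyperbolic Anderson model with
space-time homogeneous Gaussian noise. {\em ALEA Lat. Am. J. Probab. Math.
Stat.} {\bf 14}, 799--849.

\bibitem{CDST25} Chen, X., Deya, A., Song, J. and Tindel, S. (2025). Solving
the hyperbolic Anderson model 1: Skorohod setting. {\em Ann. Inst. Henri
Poincar\'e Probab. Stat.} {\bf 61}, 1794--1814.

\bibitem{CD08} Conus, D. and Dalang, R. C. (2008). The non-linear stochastic
wave equation in high dimensions. {\em Electron. J. Probab.} {\bf 13},
629--670.

\bibitem{dalang99} Dalang, R. C. (1999). Extending the martingale measure
stochastic integral with applications to spatially homogeneous s.p.d.e.'s.
{\em Electron. J. Probab.} {\bf 4}, no. 6, 1--29.

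\bibitem{nualart06} Nualart, D. (2006). {\em The Malliavin Calculus and Related
Topics}. Second edition. Springer, Berlin.

\bibitem{SS13} Sanz-Sol\'e, M. and S\"u\ss, A. (2013). The stochastic wave
equation in high dimensions: Malliavin differentiability and absolute
continuity. {\em Electron. J. Probab.} {\bf 18}, no. 64, 1--28.

\bibitem{tindel26} Tindel, S. (2026). Singular parabolic Anderson models: from
flat space to geometric contexts. arXiv:2611.11431.

\bibitem{WXZ26} Wang, X., Xia, P. and Zheng, G. (2026). Hyperbolic Anderson
model with time-independent rough noise: solvability and exact asymptotics.
arXiv:2611.37469.

\end{thebibliography}

\end{document}
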